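\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\I}{\mathrm I}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\contr}{contr}

\title{Counting lines on $K3$-octics with two elliptic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev and Rams proved by a computer search that a complex $K3$-octic with
at worst Du Val singularities has at most $36$ lines, and they listed the
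octics with $32$ lines or more. We give a short proof of the bound~$36$,
singular octics included, that needs no computer. We also determine the
special octics with at least $32$ lines and show that a triquadric with that
many lines contains a quadrangle. We do not recover the bound~$32$ for
triquadrics with singular points, nor the list of triquadrics.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The maximal number of lines on a complex $K3$-surface of degree~$8$ in~$\PP^5$
is known from the work of Degtyarev~\cite{D} on smooth surfaces and of
Degtyarev and Rams~\cite{DR} on surfaces with Du Val singularities. Both proofs
enumerate graphs of lines by machine and test each graph against the
$K3$-lattice. The purpose of this paper is to obtain the bound by an argument
that can be checked by hand.

An octic is a \emph{triquadric} if it is cut out by three quadrics, and it is
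\emph{special} otherwise. A \emph{quadrangle} is a cycle of four lines in the
minimal resolution. We prove the following statements, all of which are
contained in \cite[Theorem~1.1]{DR}, apart from the equation in
Theorem~\ref{th.special}.

\begin{theorem}[see \S\ref{S.proof}]\label{th.main}
A $K3$-octic $X_8\subset\PP^5$ with at worst Du Val singularities contains at
most $36$ lines.
\end{theorem}

\begin{theorem}[see \S\ref{S.special}]\label{th.special}
A special octic with at least $32$ lines is smooth and has exactly $33$ lines.
Up to projective equivalence, these octics are the Segre images of the surfaces
\begin{equation}\label{eq.Hesse}
u(s,t)\,(x^3+y^3+z^3)=v(s,t)\,xyz\quad\text{in }\PP^1\times\PP^2,
\end{equation}
where $u,v$ are quadratic forms such that $u(v^3-27u^3)$ has eight distinct
zeros. They form a connected $2$-parameter family. In particular, an octic with
a singular point and at least $32$ lines is a triquadric.
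\end{theorem}

\begin{theorem}[see \S\ref{s.girth}]\label{th.girth}
A triquadric without quadrangles contains at most $31$ lines.
\end{theorem}

The bound $36$ is attained~\cite{D}; equations of the two extremal surfaces are
given in~\cite{DR.eq}.

\subsection{What is not proved}\label{s.scope}
These results fall short of the full statement of \cite[Theorem~1.1]{DR}. That
theorem also asserts that a \emph{triquadric} with a singular point has at most
$32$ lines, and it lists the fifteen families of triquadrics with at least $32$
lines. We prove neither assertion: for triquadrics with singular points our
bound is~$36$. Nor do we recompute the invariants in \cite[Table~1]{DR}.

\subsection{Contents of the paper}
Standard facts are collected in \S\ref{S.prelim}, and special octics are
treated in \S\ref{S.special}. In \S\ref{S.graphs} we establish a few local
properties of lines on triquadrics and prove Theorem~\ref{th.girth} by a single
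trace inequality. For our purposes, this inequality replaces the separate study
of the locally elliptic, astral, and pentagonal graphs in~\cite{DR}.

The main argument is in \S\ref{S.pencils}. A quadrangle defines an isotropic
class~$f$ of degree~$4$. If $h$ is the hyperplane class, then $h-f$ is another
such class, and each line is orthogonal to exactly one of the two. Thus, $37$
lines would give an elliptic pencil with at least $19$ lines in its fibers and
all other lines as sections. Its Mordell--Weil group would have rank at
most~$3$, and we show, mostly by counting characters of order~$2$, that there
is no room for so many sections. The pieces are put together in
\S\ref{S.proof}.

\subsection{History of the problem}
Elliptic pencils have been used to count lines since Segre's work on
quartics~\cite{Segre}, which was completed by Rams and Sch\"utt~\cite{RS};
torsion sections play a r\^ole in the latter paper. For octics, the closest
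earlier works are \cite{D} and~\cite{DR}, and we know of no other proof of the
bound. (The recent note~\cite{DR.eq} quotes it from these two papers.)

Several ideas below come from \cite{D,DR}: the splitting of the lines into a
pencil and its sections, the use of isotropic classes and separating roots to
exclude small subgraphs, items (1)--(3) of Lemma~\ref{lem.star}, and the bound
of nine sections in \S\ref{S.special}. We prove all that we need, and no result
of these papers is used. The pair of pencils $f$, $h-f$ is classical, being cut
by the two rulings of a quadric of rank~$4$; its counterpart for sextics
appears in~\cite{DR.eq}. The proof of Theorem~\ref{th.girth} is a variation on
the bounds for spherical two-distance sets~\cite{DGS}, which were applied to
lines on surfaces by Elkies~\cite{Elkies}. The reduction of a Gram matrix
modulo a prime in \S\ref{s.five} is another familiar device of that theory.

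\subsection{Common notation and conventions}
The ground field is~$\C$. We denote by $X\to X_8$ the minimal resolution, by
$\NS$ the N\'eron--Severi lattice of~$X$, and by $h\in\NS$ the hyperplane
class. Thus $\NS$ is even and hyperbolic of rank at most~$20$, the class $h$ is
nef, $h^2=8$, and $|h|$ maps $X$ birationally onto~$X_8$.

The \emph{degree} of a class $D$ is $D\cdot h$. A \emph{root} is a class of
square~$-2$, and an \emph{$m$-isotropic} class is one of square~$0$ and
degree~$m$. \emph{Lines} and \emph{exceptional curves} are the irreducible
curves on~$X$ of degree $1$ and~$0$, respectively; their classes are roots.
All intersections are taken on~$X$. The lines are the vertices of the
\emph{Fano graph}, in which two lines are \emph{neighbors} if they meet, and
$\val l$ is the number of neighbors of~$l$.

\section{Isotropic classes and elliptic pencils}\label{S.prelim}

\subsection{Classes of small degree}
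The following are consequences of the Riemann--Roch theorem
(see~\cite{Huybrechts}).
\begin{enumerate}
\item[(R1)] A class $D$ with $D^2\ge-2$ and $D\cdot h>0$ is effective. Each
line $l$ with $D\cdot l<0$ is a component of~$D$, so that there are at most
$D\cdot h$ such lines.
\item[(R2)] Up to sign, a root of degree~$0$ is a sum of exceptional curves.
Hence, its products with two lines cannot have opposite signs.
\item[(R3)] A root $D$ of degree~$1$ whose product with every exceptional curve
is non-negative is a line.
\end{enumerate}
For (R3), write $D=l+Z$, where $l$ is a line and $Z$ a sum of exceptional
curves. From $D^2=l^2$ we get $l\cdot Z+D\cdot Z=0$. Both terms are
non-negative, so both vanish; hence $Z^2=0$ and $Z=0$.

\begin{lemma}\label{lem.iso}
Let $g$ be an isotropic class of the smallest positive degree~$m$. Then:
\begin{enumerate}
\item $g\cdot C\ge0$ for each irreducible curve $C$ that is not exceptional;
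\item there is a sum $Z$ of exceptional curves, with $Z=0$ if $g$ is nef, such
that $g-Z$ is the class of a fiber of a genus one fibration;
\item $m\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $g$ is effective. If $g\cdot C<0$ for an irreducible curve~$C$, then
$C^2=-2$ and the reflection $g+(g\cdot C)C$ is again isotropic of positive
degree. By minimality, $C$ is exceptional. Each such reflection decreases the
product with an ample class, so finitely many of them make $g$ nef. The result
is primitive, again by minimality, and hence defines a genus one fibration. A
general fiber is mapped birationally onto a curve of degree~$m$, whence
$m\ge3$.
\end{proof}

By Saint-Donat \cite[Theorem~7.2]{SD} and Lemma~\ref{lem.iso}, the octic is
special if and only if $\NS$ contains a $3$-isotropic class.

\subsection{Elliptic pencils}
Consider a genus one fibration on~$X$. For a singular fiber~$F$, let $\chi_F$
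be its Euler characteristic, $m_F$ the number of its components, and $n_F$ the
number of lines among them. In (E2)--(E6), a zero section is fixed, and $\MW$
is the Mordell--Weil group. For (E1)--(E4), see~\cite{Shioda,SS}.
\begin{enumerate}
\item[(E1)] One has $\sum\chi_F=24$, where $\chi_F=m_F$ for type $\I_n$ and
$\chi_F=m_F+1$ for the other (additive) types.
\item[(E2)] $\MW$ is the quotient of $\NS$ by the lattice generated by the zero
section and the fiber components. Its rank is at most $18-\sum(m_F-1)$.
\item[(E3)] There is a homomorphism from $\MW$ to the group $G_F$ of simple
components of~$F$. This group is $\Z/n$ for $\I_n$, and it is $\Z/2$, $\Z/3$,
$(\Z/2)^2$, $\Z/4$ for $\III$, $\IV$, $\I_0^*$, $\I_1^*$, respectively. The
torsion of $\MW$ is generated by two elements. It embeds into $\C^*\times G_F$
if $F$ is of type $\I_n$, and into $G_F$ if $F$ is additive.
\item[(E4)] A torsion section $t\ne0$ satisfies $\sum\contr_F(t)=4$. Here,
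$\contr_F(t)=0$ if $t$ vanishes in~$G_F$. Otherwise, it equals $i(n-i)/n$ if
$F$ is of type $\I_n$ and $t\mapsto i$, $0<i<n$; it equals $1/2$ for $\III$ and
$1$ for $\I_0^*$.
\item[(E5)] The torsion of $\MW$ acts on $X$ by symplectic automorphisms. By
Nikulin's list of finite abelian symplectic groups~\cite{Nikulin}, it either
has order at most $12$ or is isomorphic to $(\Z/4)^2$.
\item[(E6)] If the $j$-invariant is not constant and $\MW\supset(\Z/n)^2$,
$n=3,4$, then the fibration is a base change of the modular family of
level~$n$, see~\cite{Shioda.modular}. For $n=3$ this family is the Hesse
pencil, with singular fibers $4\I_3$; for $n=4$ its singular fibers are
$6\I_4$. By (E1), the base change has degree $2$ and~$1$, respectively.
\end{enumerate}

\section{Special octics}\label{S.special}

\begin{proof}[Proof of Theorem~\ref{th.special}]
By Lemma~\ref{lem.iso}, there is a genus one fibration whose fiber class $p$
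has degree~$3$. For a line~$l$, the Hodge index theorem gives $(p+l)^2\le2$.
Equality would mean $h=2(p+l)$, which contradicts $h\cdot l=1$. Hence
$p\cdot l\le1$, that is, each line is a fiber component or a section. Let $a$
and $b$ be the numbers of lines of these two kinds.

Let $S$ be the sum of the $b$ sections, and let $T=3h-5p$. Both are orthogonal
to the class $h-p$ of square~$2$, and
\[
T^2=-18,\qquad T\cdot S=-2b,\qquad S^2\ge-2b.
\]
The Cauchy--Schwarz inequality gives $4b^2\le36b$. Thus
\begin{equation}\label{eq.nine}
b\le9,\quad\text{and}\quad S=3h-5p\ \text{ if }b=9.
\end{equation}

Assume that $a+b\ge32$. Then $a\ge23$, so that $\sum(\chi_F-n_F)\le1$. A term
of this sum vanishes only for a fiber $\I_3$ made of three lines. If there were
a singular fiber of another kind, it would be unique, with $3\mid\chi_F$ and
$\chi_F=n_F+1\le4$. It would thus be of type $\I_3$ or $\III$ and contain
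exactly two lines, which is impossible in degree~$3$. Hence, the singular
fibers are eight triangles of lines, $a=24$, and $b\ge8$.

Take one of the $b$ lines for the zero section. The lattice in (E2) has
rank~$18$ and discriminant group $(\Z/3)^8$. Its primitive hull lies
primitively in the unimodular lattice $H^2(X;\Z)$ of rank~$22$, so the
discriminant group of the hull is generated by four elements. The index is
therefore at least~$9$, and $\MW\supset(\Z/3)^2$.

Let $\tau$ be the translation by a $3$-torsion section. Since $h$ has degree
$3$ on the generic fiber, $\tau^*h-h$ is a combination of fiber components. It
is also orthogonal to all fiber components, as the components of each fiber
have equal degrees. So it is a multiple of~$p$, and comparing squares we get
$\tau^*h=h$. Thus $\tau$ takes lines to lines. By \eqref{eq.nine}, the lines
that are sections are precisely the nine $3$-torsion sections, and $3h=5p+S$.

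By (E6), $X$ is a quadratic base change of the Hesse pencil, unramified over
its singular fibers. In other words, it is a surface~\eqref{eq.Hesse}, and the
nine sections are the base points of the pencil. If $H$ is the pull-back of a
line in~$\PP^2$, then $2p=3H-S$. Hence $h=H+p$ defines the Segre embedding, and
$X_8$ is smooth.

Conversely, each surface \eqref{eq.Hesse} is a smooth special octic with $24+9$
lines. The family is parametrized, finite-to-one, by the pair of branch points
of the base change.
\end{proof}

\section{Fano graphs of triquadrics}\label{S.graphs}

From now on, $X_8$ is a triquadric: there are no isotropic classes of degree
$1$, $2$, or~$3$.

\subsection{The star of a line}
Given a line $l$ and pairwise disjoint neighbors $l_1,\dots,l_k$ of~$l$, each
meeting it once, put
\begin{equation}\label{eq.C}
C=3l+l_1+\dots+l_k-h.
\end{equation}
Then $C\cdot h=k-5$, $C\cdot l=k-7$, $C\cdot l_i=0$, and $C^2=2k-16$.

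\begin{lemma}\label{lem.star}
The lines on a triquadric have the following properties.
\begin{enumerate}
\item Two distinct lines have product $0$ or~$1$, and there are no triangles.
\item One has $g\cdot l\in\{0,1\}$ for each $4$-isotropic class $g$ and each
line~$l$. Two distinct lines have at most two common neighbors.
\item One has $\val l\le7$ for each line $l$.
\item If a line $l$ lies in a quadrangle and meets an exceptional curve, then
$\val l\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $l\cdot l'\ge2$, then $l+l'$ is $2$-isotropic by the Hodge index
theorem. The sum of a triangle would be $3$-isotropic.

(2) Apply Lemma~\ref{lem.iso}(1) to $g$ and to $h-g$, which is also
$4$-isotropic. Two lines and two of their common neighbors form a quadrangle,
whose sum is $4$-isotropic. A third common neighbor would have product~$2$ with
this sum.

(3) For $k=8$, the class \eqref{eq.C} would be $3$-isotropic.

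(4) Let $e$ be the exceptional curve and $m$ the line opposite to $l$ in the
quadrangle. If $\val l\ge5$, form \eqref{eq.C} with five neighbors, including
the two in the quadrangle. Then $C\cdot h=0$, $C^2=-6$, and $C\cdot e\ge3$.
Since $h^\perp$ is negative definite, $(C\cdot e)^2\le12$; hence $C\cdot e=3$
and $l\cdot e=1$. Now $C+e$ is a root of degree~$0$ with $(C+e)\cdot l=-1$ and
$(C+e)\cdot m\ge1$, contrary to (R2).
\end{proof}

The sixteen classes in the next proof imitate the lines on a quartic del Pezzo
surface.

\begin{lemma}\label{lem.edge}
If an edge of the Fano graph lies in four quadrangles, then $X$ has at most
$32$ lines.
\end{lemma}

\begin{proof}
Let $M_0$ be the sum of the two ends of the edge, and let $M_i$, $1\le i\le4$,
be the sum of the other two lines of the $i$-th quadrangle. By
Lemma~\ref{lem.star}(1),~(2), the curves $M_1,\dots,M_4$ are pairwise disjoint.
Put $M_5=2h-3M_0-M_1-\dots-M_4$. Then $M_0,\dots,M_5$ are roots of degree~$2$,
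with $M_0\cdot M_i=2$ and $M_i\cdot M_j=0$ for distinct $i,j\ge1$. It follows
that the ten classes
\[
M_{ij}=h-M_0-M_i-M_j,\qquad1\le i<j\le5,
\]
are also roots of degree~$2$.

Let $l$ be a line with $l\cdot M_i\ge0$ for $0\le i\le5$. As
$l\cdot(3M_0+M_1+\dots+M_5)=2$, we have $l\cdot M_0=0$ and
$l\cdot(M_i+M_j)=2$ for some $1\le i<j\le5$; thus $l\cdot M_{ij}=-1$. So every
line has negative product with one of the sixteen roots, and each root accounts
for at most two lines by (R1).
\end{proof}

\subsection{Proof of Theorem~\ref{th.girth}}\label{s.girth}
Suppose that $l_1,\dots,l_{32}$ are lines spanning a graph with neither
triangles nor quadrangles. Let $A$ be its adjacency matrix, $d_i$ its
valencies, $\mathbf1$ the all-one vector, and $J$ the all-one matrix. Put
\[
M=5A^2+16A+6I-6J.
\]

The $32$ vectors $8l_i-h$ lie in $h^\perp$, which has rank at most~$19$. Hence,
the relations $\sum z_i(8l_i-h)=0$ form a subspace $K\subset\R^{32}$ of
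dimension at least~$13$. For $z\in K$, put $s=\sum z_i$. Multiplying the
relation by each $l_j$, we get $Az=2z+\frac s8\mathbf1$. Therefore,
\[
z^{\mathsf T}Mz=5\bigl(4|z|^2+s^2\bigr)+16\bigl(2|z|^2+\tfrac18s^2\bigr)
+6|z|^2-6s^2=58|z|^2+s^2.
\]
Thus, at least $13$ eigenvalues of the symmetric matrix $M$ are $\ge58$, and
\[
\tr M^2\ge13\cdot58^2=43732.
\]

On the other hand, the entries of $M$ are $5d_i$ on the diagonal, $10$ for
neighbors, $-1$ for pairs at distance~$2$, and $-6$ for all other pairs. There
are $\sum d_i(d_i-1)$ ordered pairs at distance~$2$. Hence
\begin{align*}
\tr M^2&=\sum_i\bigl(25d_i^2+100d_i+d_i(d_i-1)+36(31-d_i^2)\bigr)\\
&=\sum_i\bigl(1116+99d_i-10d_i^2\bigr)\le32\cdot1361=43552,
\end{align*}
the maximum over the integers being attained at $d_i=5$. This is a
contradiction.\qed

\section{Large pencils}\label{S.pencils}

\emph{Throughout this section, we assume that $X_8$ is a triquadric with at
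least $37$ lines.} By Lemma~\ref{lem.edge}, each edge lies in at most three
quadrangles.

\subsection{The choice of a pencil}\label{s.setup}
By Theorem~\ref{th.girth}, there are $4$-isotropic classes. For such a
class~$g$, let $\Pi(g)$ be the set of lines orthogonal to~$g$. Choose $f$ with
$\Pi(f)$ as large as possible. In the notation of Lemma~\ref{lem.iso}(2), we
have $\Pi(g)\subset\Pi(g-Z)$, because $0\le(g-Z)\cdot l\le g\cdot l$ for each
line~$l$. So we can assume that $f$ is the fiber class of a genus one
fibration. Put
\[
f'=h-f,\qquad\Pi=\Pi(f),\qquad\Pi'=\Pi(f'),\qquad a=|\Pi|,\qquad b=|\Pi'|.
\]
By Lemma~\ref{lem.star}(2), each line is either a fiber component, and then
lies in~$\Pi$, or a section, and then lies in~$\Pi'$. Since $b\le a\le24$, we
have
\[
a+b\ge37,\qquad a\ge19,\qquad b\ge13.
\]
We say that $x\in\Pi$ \emph{carries} $y\in\Pi'$ if $x\cdot y=1$.

A fiber has degree~$4$. If all its components are lines, it is a quadrangle, of
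type~$\I_4$. Let $F_1,\dots,F_q$ be the fibers of this kind. Any other singular
fiber has $\delta_F:=m_F-1-n_F\ge0$. A fiber $\I_4$ with three lines has a
fourth one, so the reducible fibers with $\delta_F=0$ are
\begin{equation}\label{eq.types}
\I_2,\ \III\ \ (n_F=1);\qquad\I_3,\ \IV\ \ (n_F=2);\qquad
\I_5,\ \I_0^*\ \ (n_F=4).
\end{equation}
If $n_F=4$, the four lines are simple components and all other components are
exceptional. Let $\delta=\sum\delta_F$, and let $r$ be the rank of $\MW$. By
(E2),
\begin{equation}\label{eq.rank}
r\le18-a+q-\delta.
\end{equation}
In particular, $q\ge1$.

For a line $x$ in $F_k$, we denote by $x^\circ$ the opposite line. Choose such
a pair in each~$F_k$ and define homomorphisms $\NS\to\F_2$ by
\[
\varphi(D)=D\cdot f\bmod2,\qquad\pi_k(D)=D\cdot(x+x^\circ)\bmod2.
\]
The other pair would give $\pi_k+\varphi$. Note that $\varphi=1$ on~$\Pi'$.

\begin{lemma}\label{lem.parity}
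A line in $F_k$ carries at most five lines, and $\pi_k$ is not constant
on~$\Pi'$. If $b\ge17$, then
\begin{enumerate}
\item $\pi_j+\pi_k$ is not constant on $\Pi'$ for $j\ne k$;
\item no fiber of type $\I_n^*$ contains four lines.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{lem.star}(3) and $b>10$.

(1) Some line in $F_j$ carries five lines. If $\pi_j+\pi_k$ were constant, all
five would meet the same pair of opposite lines of~$F_k$. Three of them would
meet the same line, contrary to Lemma~\ref{lem.star}(2).

(2) The four lines would be all the simple components of the fiber, so one of
them, say~$x$, would carry five lines. Two of these meet the same line
of~$F_1$; hence, $x$ lies in a quadrangle. As $x$ meets an exceptional curve,
this contradicts Lemma~\ref{lem.star}(4).
\end{proof}

\subsection{Pencils with at most four quadrangles}\label{s.few}

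\begin{proposition}\label{prop.few}
If $q\le4$, then $q=4$ and $a\le20$.
\end{proposition}

\begin{proof}
Take the zero section in $\Pi'$. By a \emph{character} we mean a homomorphism
$\MW\to\F_2$. The characters form a space of dimension $r+d$, where $2^d$ is
the number of $2$-torsion elements. By (E3), $d\le1$ if there is a fiber of
type $\I_3$, $\IV$, or~$\I_5$.

Define $\pi_k$ by the pair of lines disjoint from the zero section. By (E2), it
is a character, namely $\MW\to G_{F_k}=\Z/4\to\F_2$. It is nonzero by
Lemma~\ref{lem.parity}. Call a fiber \emph{thin} if it is of type $\I_2$ or
$\III$ and contains a line. A thin fiber gives a character~$\xi$, the product
modulo~$2$ with the component disjoint from the zero section. This component
has degree $1$ or~$3$. So $\xi(h)=1$, whereas $\pi_k(h)=0$, and we conclude that
\begin{equation}\label{eq.xi}
\text{$\xi$ is not a linear combination of $\pi_1,\dots,\pi_q$.}
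\end{equation}

Suppose that $r=0$. As $b\ge13$, by (E5) and (E6) we have $\MW=(\Z/4)^2$ and
the singular fibers are $6\I_4$. Then $b\le16$ and $a\le4q+2(6-q)\le20$, which
is too few lines. Hence $r\ge1$. If the proposition fails, \eqref{eq.rank}
leaves the following three cases.

\smallskip
\emph{Case 1: $q=4$, $a=21$, $r=1$, $\delta=0$.}
Five lines of $\Pi$ lie in fibers \eqref{eq.types} of total Euler
characteristic at most~$8$. The number of thin fibers is odd, and it is less
than~$3$ because $3\cdot2+3>8$ and $5\cdot2>8$. So there is exactly one, with
character~$\xi$.

Suppose that $t\in\MW$ has order~$4$. Then there is no fiber $\I_0^*$, by (E3).
In (E4), only the quadrangles can contribute for~$2t$, so $t$ generates all
four groups $G_{F_k}$. But then $\sum\contr_F(t)$ equals $3$ or $7/2$, which is
impossible. If $t$ has order~$2$, then $\pi_1(t)=0$. Also $\xi(t)=0$, since all
contributions in (E4) except that of the thin fiber are integers. Thus, the
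independent characters $\pi_1$, $\xi$ vanish on the torsion, contrary to $r=1$.

\smallskip
In the other two cases, $q\in\{2,3\}$ and $a\le20$, so that $b\ge17$. By
Lemma~\ref{lem.parity}, the characters $\pi_1,\pi_2$ are independent, and no
fiber $\I_n^*$ contains four lines.

\smallskip
\emph{Case 2: $q\in\{2,3\}$, $r=1$, $\delta\le17-a+q\le1$.}
The map $\MW\to G_{F_1}\times G_{F_2}=(\Z/4)^2$ is onto, because it is onto
modulo~$2$. As $r=1$, there is a section $t$ of order~$4$. By (E4) applied
to~$2t$, some fiber $F$ other than a quadrangle has an element of order~$4$
in~$G_F$. Since $\delta_F\le1$, it is either $\I_4$ with two lines or $\I_1^*$
with four lines, and the latter is excluded. Hence $\delta=\delta_F=1$, $q=3$,
and $a=19$.

The remaining five lines lie in fibers \eqref{eq.types} of total Euler
characteristic at most~$8$. As in Case~1, exactly one of these is thin, and so
another one is of type $\I_3$, $\IV$, or~$\I_5$. Thus $r+d\le2$, whereas
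$\pi_1,\pi_2,\xi$ are independent by~\eqref{eq.xi}.

\smallskip
\emph{Case 3: $q=3$, $a=19$, $r=2$, $\delta=0$.}
Seven lines lie in fibers \eqref{eq.types} of total Euler characteristic at
most~$12$. The number of thin fibers is odd, and it is at most~$3$ because
$5\cdot2+3>12$ and $7\cdot2>12$. So there is also a fiber $\I_3$, $\IV$,
or~$\I_5$, and $r+d\le3$. By \eqref{eq.xi}, there are three independent
characters; hence, there is a section $t$ of order~$2$.

In (E4), the quadrangles contribute an integer not exceeding~$3$. Therefore,
exactly two thin fibers contribute $1/2$, and a third one contributes~$0$. This
gives characters $\xi,\xi'$ of thin fibers with $\xi(t)=0$ and $\xi'(t)=1$. As
$\pi_1(t)=\pi_2(t)=0$, the four characters $\pi_1,\pi_2,\xi,\xi'$ are
independent, contrary to $r+d\le3$.
\end{proof}

\subsection{Pencils with at least five quadrangles}\label{s.five}

\begin{proposition}\label{prop.five}
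If $q\ge5$, then $a=20$.
\end{proposition}

\begin{proof}
Let $V\subset\NS\otimes\R$ be the orthogonal complement of $f$ and~$f'$, with
the positive definite form $\langle u,v\rangle=-16\,u\cdot v$. One has
$\dim V\le18$. The projections of $x\in\Pi$ and $y\in\Pi'$ to $V$ are
$\bar x=x-\frac14f$ and $\bar y=y-\frac14f'$. The projection preserves the
intersection products within $\Pi$ and within~$\Pi'$, and
\[
\langle\bar x,\bar y\rangle=4-16\,x\cdot y.
\]
The lines of $F_k$ project onto a spanning set of a $3$-dimensional
subspace~$V_k$, and these subspaces are pairwise orthogonal. If $y$ meets the
line $x$ of~$F_k$, then the projection of $\bar y$ to $V_k$ is
$\frac18(\overline{x^\circ}-3\bar x)$. Its product with $\bar y'$, $y'\in\Pi'$,
is $5$, $-1$, or $-3$ according as $y'$ meets $x$, a neighbor of $x$ in~$F_k$,
or~$x^\circ$.

If $q=6$, then $V=\bigoplus V_k$ and $32=\langle\bar y,\bar y\rangle=6\cdot5$,
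which is absurd. So $q=5$. Let $w_y$ be the projection of $\bar y$ to the
orthogonal complement $W$ of $\bigoplus V_k$; note that $\dim W\le3$. Then
\begin{equation}\label{eq.w}
\langle w_y,w_{y'}\rangle=-16\,y\cdot y'-5n_0+n_1+3n_2,
\end{equation}
where $n_0$, $n_1$, $n_2$ count the quadrangles $F_k$ in which $y$ and $y'$
meet equal, neighboring, and opposite lines, respectively. As $n_0+n_1+n_2=5$,
all the products \eqref{eq.w} are odd, and $\langle w_y,w_y\rangle=7$.

Partition $\Pi'$ into \emph{blocks} according to the value of~$w_y$. We claim
that a block has at most four elements. For distinct $y,y'$ in one block,
\eqref{eq.w} gives $n_2=1+3n_0+8\,y\cdot y'$, so that $(n_0,n_1,n_2)$ is
$(0,4,1)$ or $(1,0,4)$. Three binary words of length~$5$ cannot be pairwise at
Hamming distance~$4$. Hence $(\pi_1,\dots,\pi_5)$ takes at most two values on a
block. Lines with the same value choose between the same two lines in
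each~$F_k$, and any two of them differ in exactly four choices. So each value
is taken at most twice, which proves the claim.

Suppose that $a>20$, and let $x\in\Pi$ lie outside the quadrangles. Then
$\bar x\in W$, and $\langle\bar x,w_y\rangle$ equals $4$ or $-12$ according as
$x\cdot y=0$ or~$1$. This divides $\Pi'$ into two parts, each a union of
blocks. Let $u_y$ be the projection of $w_y$ to $\bar x^\perp\subset W$, a
space of dimension at most~$2$. Within the first (respectively, second) part,
\[
2\langle u_y,u_{y'}\rangle=2\langle w_y,w_{y'}\rangle-1
\qquad(\text{respectively, }2\langle w_y,w_{y'}\rangle-9).
\]
These integers are all $\equiv1\bmod4$, and for $y=y'$ they equal the prime
$\nu=13$ (respectively, $\nu=5$). The Gram determinant of three vectors $u_y$
from one part vanishes:
\[
\nu^3+2\alpha\beta\gamma-\nu(\alpha^2+\beta^2+\gamma^2)=0,
\]
where $\alpha,\beta,\gamma$ are their doubled pairwise products. So $\nu$
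divides one of them, say~$\alpha$. Since $|\alpha|\le\nu$ and
$\alpha\equiv\nu\equiv1\bmod4$, we get $\alpha=\nu$, that is, two of the three
vectors coincide. Thus, each part consists of at most two blocks. As
$\val x\le7$, we conclude that $b\le8+7=15$.

The fibers other than $F_1,\dots,F_5$ have total Euler characteristic~$4$, so
they contain at most two lines, see~\eqref{eq.types}. Hence $a=22$ and $b=15$.
Now the blocks have sizes $4,4,4,3$, and each of the two lines outside the
quadrangles carries exactly seven lines. Both must carry the block of size~$3$,
contrary to Lemma~\ref{lem.star}(2).
\end{proof}

\subsection{The second pencil}\label{s.second}

\begin{proposition}\label{prop.second}
One cannot have both $q\ge4$ and $a\le20$.
\end{proposition}

\begin{proof}
Assume the contrary; then $b\ge17$.

\smallskip
\emph{Step 1: all exceptional curves are orthogonal to $f$ and~$f'$.}
Suppose that $e\cdot f>0$ for an exceptional curve~$e$. The reflection
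$g=f'-(e\cdot f)e$ of $f'$ is $4$-isotropic. Its product with a line of~$\Pi'$,
or with a line of $\Pi$ meeting~$e$, is non-positive, and so is zero by
Lemma~\ref{lem.star}(2). As $e$ meets each~$F_k$, we get
$|\Pi(g)|\ge b+4>a$, contrary to the choice of~$f$. So $e\cdot f=e\cdot f'=0$.
By Lemma~\ref{lem.iso}, $f'$ is nef and defines a second genus one fibration.

\smallskip
\emph{Step 2: a quadrangle in $\Pi'$.}
Since $b>\frac23\cdot24$, the second fibration has a fiber $F'$ with
$n_{F'}>\frac23\chi_{F'}$. If $F'$ is not a quadrangle, this forces
$n_{F'}\ge3$ and $\chi_{F'}=n_{F'}+1$, so that $F'$ is of type~$\I_5$,
cf.~\eqref{eq.types}. Thus, $F'$ is a cycle $y_1,y_2,y_3,y_4$ or
$y_1,y_2,y_3,y_4,e$, where the $y_i$ are lines and $e$ is exceptional. By
Step~1, $e$ is disjoint from each~$F_k$. In both cases, the lines of $F_k$ are
therefore matched with the~$y_i$; let $x_{k,i}$ be the one meeting~$y_i$.

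The line $x_{k,2}$ meets at least one of $x_{k,1}$, $x_{k,3}$. Hence, each
$F_k$ yields a quadrangle on the edge $y_1y_2$ or on the edge $y_2y_3$. If $F'$
is of type~$\I_5$, then $y_1$ meets $e$ and $\val y_1\ge5$, so $y_1$ lies in no
quadrangle by Lemma~\ref{lem.star}(4). Then $y_2y_3$ lies in four quadrangles,
which is excluded. So $F'$ is itself a quadrangle, and each of its edges lies
in at most two other ones. It follows that $q=4$.

At least three lines of $\Pi$ lie outside $F_1,\dots,F_4$. Each of them meets
one~$y_i$, and each~$y_i$, having six neighbors already, meets at most one of
them. Renumber $F'$ cyclically so that three of these lines, $z_1,z_2,z_3$,
meet $y_1,y_2,y_3$, respectively. By the count above, exactly two of the $F_k$
yield a quadrangle on $y_1y_2$, and exactly the other two yield one on
$y_2y_3$. So we can assume that
\[
x_{k,2}^\circ=x_{k,3}\ \text{ for }k=1,2,\qquad
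x_{k,2}^\circ=x_{k,1}\ \text{ for }k=3,4.
\]
Since the edges $y_1y_2$ and $y_2y_3$ lie in no further quadrangles, $z_2$ is
disjoint from $z_1$ and~$z_3$.

Define $\pi_k$ by the pair containing $x_{k,2}$, and let
$\zeta_i(D)=D\cdot z_i\bmod2$. The values on $(y_1,y_2,y_3,y_4)$ are
\begin{equation}\label{eq.values}
\begin{gathered}
\varphi\mapsto1111,\qquad\pi_1,\pi_2\mapsto0110,\qquad\pi_3,\pi_4\mapsto1100,\\
\zeta_1\mapsto1000,\qquad\zeta_2\mapsto0100,\qquad\zeta_3\mapsto0010.
\end{gathered}
\end{equation}
The values of $\varphi,\pi_1,\pi_3,\zeta_2$ already span~$\F_2^4$.

\smallskip
\emph{Step 3: a sublattice of rank $16$.}
Let $U\subset\NS$ be generated by $z_1,z_2,z_3$ and the lines of
$F_1,\dots,F_4$, and let $\bar U$ be its primitive hull. The lattice $U$ has
rank~$16$, and $U/\Z f$ is $4\bA_3\oplus\bA_2\oplus\bA_1$ or
$4\bA_3\oplus3\bA_1$ according as $z_1$ does or does not meet~$z_3$.

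An element of order $2$ in $\bar U/U$ has the form $\frac12E$, where $E$ is a
sum of distinct generators having even product with every generator. From
each~$F_k$, this sum takes nothing, everything, or two opposite lines, and it
takes neither $z_1$ nor $z_3$ if they meet. Modulo~$2U$, we can thus write
$E=E_0$ or $E=E_0+f$, where $E_0$ consists of $n\le11$ disjoint lines: some
opposite pairs and some of the~$z_i$. Here $n>0$ because $f$ is primitive, and
$4\mid n$ because $(\frac12E)^2=-n/2$ is even. So $E_0$ contains an opposite
pair; replacing it with the other pair if necessary, we get $E=E_0$. If $n=4$,
then $\frac12E$ is a root of degree~$2$ having negative product with four
lines, contrary to (R1). Hence $n=8$.

Give each $F_k$ weight~$2$ and each $z_i$ weight~$1$. Then an element of
order~$2$ has a support of weight~$8$, out of~$11$, and supports add as
symmetric differences. Two distinct elements and their sum would give
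$3\cdot8\le2\cdot11$. Therefore, \emph{the $2$-primary part of $\bar U/U$ is
cyclic}.

\smallskip
\emph{Step 4: the lines $z_1$ and $z_3$ are disjoint.}
Suppose that they meet. Then $E$ as above can only consist of an opposite pair
from each~$F_k$. An element of order~$4$ in $\bar U/U$ would project to a
generator of the discriminant group of each~$\bA_3$. Its square would be $-3$
or $-7/2$ modulo~$2$, which is impossible in an even lattice. So the
$2$-primary part of $\bar U/U$ is trivial or generated by~$\frac12E$.

The homomorphisms $\varphi,\pi_1,\dots,\pi_4,\zeta_2$ vanish on $U$ and
on~$\frac12E$. Hence, they factor through $\NS/\bar U$, which is free of rank
at most~$4$. By \eqref{eq.values}, evaluation at $y_1,\dots,y_4$ is then
injective on their span. This gives $\pi_1=\pi_2$, contrary to
Lemma~\ref{lem.parity}(1).

\smallskip
\emph{Step 5: two relations.}
Now all eight homomorphisms in \eqref{eq.values} vanish on~$U$. By Step~3, they
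span a space of dimension at most $4+1$. So at most one nonzero element of this
space vanishes on $y_1,\dots,y_4$. Both $\pi_1+\zeta_2+\zeta_3$ and
$\pi_2+\zeta_2+\zeta_3$ vanish there, and they are distinct by
Lemma~\ref{lem.parity}(1); hence, one of them is zero. The same applies to
$\pi_k+\zeta_1+\zeta_2$, $k=3,4$. After renumbering the~$F_k$, we have
\begin{equation}\label{eq.relations}
\pi_1=\zeta_2+\zeta_3,\qquad\pi_3=\zeta_1+\zeta_2.
\end{equation}

\smallskip
\emph{Step 6: $b$ is even, and so $b\ge18$.}
For each~$k$, the lines $u_k=x_{k,1}$ and $v_k=x_{k,3}$ are neighbors. The
class
\[
4(y_1-y_3)+2(z_1-z_3)+\sum_{k=1}^4\bigl(3u_k+u_k^\circ+2v_k^\circ\bigr)-6f
\]
is orthogonal to $h$, $y_1$, $y_3$, $z_1$, $z_3$, and all lines of the~$F_k$.
Thus, it has degree~$0$ and square~$0$, and so it vanishes. In particular,
$\sum(u_k+u_k^\circ)\in2\NS$.

Let $y\in\Pi'$, and let $s_k$ be the line of $F_k$ meeting~$y$. The product of
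$y$ with the last sum is even, so $s_k\notin\{u_k,u_k^\circ\}$ for an even
number of indices~$k$. For these indices, $s_k+s_k^\circ=f-(u_k+u_k^\circ)$.
Hence, the class
\[
y^*=y+\tfrac12\sum_{k=1}^4(s_k-s_k^\circ)
\]
lies in~$\NS$. It is a root of degree~$1$ and, by Step~1, it has the same
products with the exceptional curves as~$y$. By (R3), it is a line. This line
is in $\Pi'$ and meets each~$s_k^\circ$. So $y\mapsto y^*$ is an involution of
$\Pi'$ without fixed points.

\smallskip
\emph{Step 7: the quadrangles through $z_2$.}
By \eqref{eq.relations}, a line of $\Pi'$ meets exactly one of $z_2,z_3$ if and
only if it is carried by $x_{1,2}$ or~$x_{1,3}$. By Lemma~\ref{lem.star}(2),
each of these two lines carries at most two lines meeting $z_2$ and at most two
meeting~$z_3$. Each of $x_{1,1}$, $x_{1,4}$ carries at most five lines. As
$b\ge18=4+4+5+5$, all these bounds are attained.

Let $x$ be $x_{1,1}$ or $x_{1,4}$, and form the class $C$ in \eqref{eq.C} from
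$x$ and its seven neighbors. It is a root of degree~$2$ with
$C\cdot f=C\cdot f'=1$. Since $f'$ is nef, at most one line of $\Pi$ is a
component of~$C$. A line carried by $x$ meets both or none of $z_2,z_3$. If
none of the five met them, we would have $C\cdot z_2=C\cdot z_3=-1$, making
both $z_2$ and $z_3$ components of~$C$. Thus, each of $x_{1,1}$, $x_{1,4}$
carries a common neighbor of $z_2$ and~$z_3$, and by Lemma~\ref{lem.star}(2)
there are no others.

We conclude that $z_2$ carries exactly $2+2+2=6$ lines, two of which
meet~$z_3$. The second relation in \eqref{eq.relations} shows in the same way
that two of the six meet~$z_1$. Furthermore, each line of $F_k$ carries at most
two of the six, so at least two lines in each $F_k$ carry exactly two. This
gives at least $2+4\cdot2=10$ quadrangles through~$z_2$, each using two of the
six edges from $z_2$ to~$\Pi'$. As $2\cdot10>3\cdot6$, one of these edges lies
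in four quadrangles, contrary to Lemma~\ref{lem.edge}.
\end{proof}

\section{Proof of Theorem~\ref{th.main}}\label{S.proof}

A special octic has at most $33$ lines by Theorem~\ref{th.special}. Suppose
that a triquadric has at least $37$ lines, and choose a pencil as in
\S\ref{s.setup}. Propositions \ref{prop.few} and~\ref{prop.five} show that
$q\ge4$ and $a\le20$, and this is ruled out by
Proposition~\ref{prop.second}.\qed

\end{document}
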